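\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\sbb}{\mathbb S}
\newcommand*{\ebb}{\mathbb E}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\ff}{\mathcal F}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\yy}{\mathcal Y}
\newcommand*{\cp}{\mathcal C_p}
\newcommand*{\gfrak}{\mathfrak G}
\newcommand*{\zscr}{\mathscr Z_{\varPhi}}
\newcommand*{\Ga}{\varGamma}
\newcommand*{\Si}{\varSigma}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\sap}{\sigma_{\mathrm{ap}}}
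\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\ob}[1]{\mathcal R(#1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Spectra of composition operators and second quantizations]{Spectra of composition operators on Segal-Bargmann spaces of infinite order and of second quantized contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of every bounded composition operator on the Segal-Bargmann space over an arbitrary Hilbert space is determined. It is the closed semigroup generated by the spectrum of the linear part of the symbol, or this semigroup multiplied by an explicit family of logarithmic spirals, or a disc. A formula for the spectral radius is found. The main step is the computation of the spectrum of the second quantization of an arbitrary contraction, on the Fock space and, for real contractions, on Gaussian $L^p$-spaces with $1<p<\infty$. This also gives the spectra of bounded composition operators with linear symbols for all kernels $\varPhi(\is{x}{y})$ with entire $\varPhi$, and the $L^p$-spectra of Ornstein-Uhlenbeck semigroups in infinite dimensions. The latter may depend on $p$.
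\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Finding the spectrum in terms of the symbol is one of the basic problems in the theory of composition operators (see \cite[Chapter 7]{C-M}). For the Segal-Bargmann space over $\cbb^d$ it has a simple answer. By the theorem of Carswell, MacCluer and Schuster \cite{CMS}, the symbol of a bounded composition operator $C_\varphi$ has the form $\varphi(x)=Ax+b$ with $\|A\|\Le1$. The spectrum of $C_\varphi$ is then the closure $\varPi(A)$ of the set of finite products of points of $\sigma(A)$ (see \cite{JPZ}, and \cite{BWY} for semigroups).

J. Stochel and J. B. Stochel \cite{SS} studied composition operators on the space $\varPhi(\hh)$ with the reproducing kernel $\varPhi(\is{x}{y})$, where $\hh$ is any complex Hilbert space and $\varPhi$ is a nonconstant entire function with nonnegative Taylor coefficients. They, and independently Le \cite{Le}, characterized the bounded composition operators on the Segal-Bargmann space $\exp(\hh)$ and computed their norms. Both papers show that the spectral radius, which equals $1$ if $\dim\hh<\infty$, can exceed $1$ in general. Both calculate it only in special cases, such as those of strictly contractive or isometric $A$ (see \cite[Proposition 14.6 and Example 14.7]{SS} and \cite[Section 3]{Le}).

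Already for $b=0$ the problem amounts to finding the spectrum of the second quantization $\Ga(A)=\bigoplus_{n\Ge0}A^{\odot n}$ of a contraction. Operators of this form make up the Ornstein-Uhlenbeck semigroups with invariant Gaussian measures \cite{CG}. Metafune, Pallara and Priola \cite{MPP} computed the $L^p$-spectra of their generators in finite dimensions. Van Neerven \cite{vN} computed the spectrum of $\Ga(A)$ for $\|A\|<1$ and deduced an infinite dimensional version of their theorem. In these results the spectrum comes from the individual summands $A^{\odot n}$. This is no longer so for a general contraction. The spectrum of $\Ga(A)$ can have interior points even though each summand has spectrum $\{1\}$ (see Example \ref{volt}).

Our aim is to solve the problem for all bounded $C_\varphi$ on $\exp(\hh)$. Let $A_0$ be the completely nonunitary part of $A$. We prove that the following trichotomy holds.
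\begin{enumerate}
\item[(I)] If $r(A_0)<1$, then $\sigma(C_\varphi)=\varPi(A)$.
\item[(II)] If $r(A_0)=1$, the unimodular points of $\sigma(A)$ generate a group of finite order $m$, and $I-A^m$ is sectorial, then
\[
\sigma(C_\varphi)=\{0\}\cup\{\mu\E^{-s}\colon \mu\in\varPi(A),\ s\in\Si\},
\]
where $\Si$ is the convex cone of all limits of $\is{(I-A^m)x_k}{x_k}$ along sequences, possibly unbounded, for which $(I-A^m)x_k\to0$.
\item[(III)] In all other cases $\sigma(C_\varphi)$ is a closed disc centered at $0$.
\end{enumerate}
Moreover, in each case $r(C_\varphi)=\exp(\kappa(\varphi)^2/2)$, where
\begin{equation}\label{kappa}
\kappa(\varphi)=\inf\Big\{\|g_0+\dots+g_n\|\colon n\Ge0,\ g_j\in\hh,\ b=\sum_{j=0}^nA^j(I-AA^*)^{1/2}g_j\Big\}.
\end{equation}

Here is an outline of the contents. Section \ref{s2} sets up the Fock and Gaussian models. In Section \ref{s3} we introduce the cone $\Si$ and its $L^p$-version. Section \ref{s4} contains the central argument. To each nonzero point of the spectrum of $\Ga(A)$ we attach an entire function which behaves like the determinant of $I+z(I-A)$, and we read off the factorization $\mu\E^{-s}$ from its Hadamard product (see Proposition \ref{upper}). The opposite inclusions are proved in Section \ref{s5}. They lead to Theorem \ref{main1}, our first main result, which gives the spectrum of $\Ga(A)$ on the Fock space and on $L^p$. Linear symbols on all the spaces $\varPhi(\hh)$ are treated in Section \ref{s7} (see Theorem \ref{allphi}). The trichotomy stated above and the formula for the spectral radius form Theorem \ref{main2}, our second main result. In Section \ref{s9} we determine the $L^p$-spectrum of the generator of every eventually norm continuous Ornstein-Uhlenbeck semigroup. Appendix \ref{app} contains a proof of the known form of complex hypercontractivity that we need. We do not treat symbols with $b\neq0$ when $\varPhi\ne\exp$.

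Some of the tools have a history. Cowen \cite{Cow} applied characters of a Banach algebra to a holomorphic semigroup of composition operators in order to confine a spectrum to a spiral. Coherent states are standard approximate eigenvectors in semiclassical analysis (see \cite{Dav}; for pseudospectra of finite dimensional Ornstein-Uhlenbeck operators see \cite{PS}). The relation between angles in Lemma \ref{angle} is the one found by Chill, Fa\v{s}angov\'a, Metafune and Pallara \cite{CFMP} for sectors of analyticity.

\section{\label{s2}Preliminaries}
Throughout, $\hh\neq\{0\}$ is a complex Hilbert space whose inner product is linear in the first variable, and $\ogr\hh$ is the algebra of its bounded operators. We write $\ob T$, $\sigma(T)$, $\sap(T)$ and $r(T)$ for the range, spectrum, approximate point spectrum and spectral radius of $T$. The unit circle is $\tbb$, and $\sbb_\vartheta=\{t\E^{\I\alpha}\colon t\Ge0,\ |\alpha|\Le\vartheta\}$. Sums, products and exponentials of subsets of $\cbb$ are taken elementwise. For $E\subseteq\cbb$, let $E^{[n]}$ be the set of products of $n$ elements of $E$, with $E^{[0]}=\{1\}$. Put
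\[
\varPi(A)=\overline{\textstyle\bigcup_{n\Ge0}\sigma(A)^{[n]}}.
\]

Let $A\in\ogr\hh$ be a contraction. We write $A=A_{\mathrm u}\oplus A_0$ for its decomposition into the unitary and the completely nonunitary parts. The first of them acts on the space of all $x$ such that $\|A^nx\|=\|A^{*n}x\|=\|x\|$ for every $n$ (see \cite[Theorem I.3.2]{NF}). If $A_0$ is absent, we set $r(A_0)=0$. The following notation is fixed:
\begin{gather*}
D=(I-A^*A)^{1/2},\qquad D_*=(I-AA^*)^{1/2},\\
B=I-A,\qquad R=\tfrac12(B+B^*),\qquad \|x\|_R=\|R^{1/2}x\|.
\end{gather*}
Expanding the squares gives
\begin{equation}\label{en}
2\|x\|_R^2=\|Bx\|^2+\|Dx\|^2=\|B^*x\|^2+\|D_*x\|^2,\quad x\in\hh.
\end{equation}
Applied to $\bar\zeta A$ with $\zeta\in\tbb$, this shows that $Ax=\zeta x$ implies $A^*x=\bar\zeta x$ and $D_*x=0$.

Let $\ff(\hh)=\bigoplus_{n\Ge0}\hh^{\odot n}$ be the symmetric Fock space. The vectors $e(x)=\sum_{n}x^{\otimes n}/\sqrt{n!}$ are linearly independent, their linear span $\ee$ is dense, and $\is{e(x)}{e(y)}=\E^{\is xy}$. The creation and annihilation operators satisfy $a^\dagger(x)e(y)=\frac{d}{dt}e(y+tx)|_{t=0}$ and $a(x)e(y)=\is yx e(y)$. The operator $a^\dagger(x)$ maps $\hh^{\odot n}$ into $\hh^{\odot(n+1)}$ with norm $\sqrt{n+1}\,\|x\|$, and
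\begin{equation}\label{ccr}
\|a^\dagger(x)f\|^2=\|x\|^2\|f\|^2+\|a(x)f\|^2 .
\end{equation}

We write $A+b$ for the mapping $x\mapsto Ax+b$, and $\varphi^n$ for the $n$-th iterate of $\varphi$.

\begin{thm}[{\cite[Theorem 14.3]{SS}, \cite{Le}}]\label{bdd}
A holomorphic mapping $\varphi\colon\hh\to\hh$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on $\exp(\hh)$ if and only if $\varphi=A+b$, where $\|A\|\Le1$ and $b\in\ob{D_*}$. In this case $\|C_\varphi\|=\min\{\E^{\|g\|^2/2}\colon D_*g=b\}$.
\end{thm}

The antiunitary map which sends the kernel function $\E^{\is\cdot x}$ to $e(x)$ carries $C_\varphi^*$ to the operator $T_\varphi$ on $\ff(\hh)$ given by
\[
T_\varphi e(x)=e(\varphi(x)),\quad x\in\hh.
\]
Hence $\sigma(C_\varphi)=\sigma(T_\varphi)$. Note that $T_{\varphi\circ\psi}=T_\varphi T_\psi$ and $T_A=\Ga(A)$.

The next lemma is known (see \cite{BP,vN}). We include its short proof.

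\begin{lem}\label{tens}
If $A\in\ogr\hh$ and $n\Ge0$, then $\sigma(A^{\odot n})=\sigma(A)^{[n]}$.
\end{lem}
\begin{proof}
Let $n\Ge1$. The operator $A^{\odot n}$ is an orthogonal summand of $A^{\otimes n}$, which is a product of $n$ commuting operators with spectrum $\sigma(A)$. This gives one inclusion.

Let $\lambda=\mu_1\cdots\mu_n$ with $\mu_j\in\sigma(A)$. If $\lambda=0$, take all $\mu_j$ equal to $0$. Otherwise, as long as two factors $\mu_i,\mu_j$ are interior points of $\sigma(A)$, replace them by $t\mu_i,\mu_j/t$, where $t>1$ is the least number for which one of these lies on the boundary. In this way we arrange that either all $\mu_j$ are in $\sap(A)$ or all $\bar\mu_j$ are in $\sap(A^*)$. If $x_j$ are corresponding approximate unit eigenvectors, then $a^\dagger(x_1)\cdots a^\dagger(x_n)e(0)$ has norm at least $1$ by \eqref{ccr}. These vectors show that $\lambda\in\sap(A^{\odot n})$ or $\bar\lambda\in\sap((A^{\odot n})^*)$.
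\end{proof}

We turn to the Gaussian model (see \cite{Jan} for background). Fix a conjugation $x\mapsto\bar x$ on $\hh$. Vectors fixed by it, and operators commuting with it, are called \emph{real}. Let $W$ be an isonormal Gaussian process on the real vectors, extended to $\hh$ by complex linearity. Let $L^p$ be the complex $L^p$-space over the $\sigma$-algebra generated by $W$. We identify $\ff(\hh)$ with $L^2$ by
\[
e(x)=\exp\big(W(x)-\tfrac12\is x{\bar x}\big).
\]
Let $1<p<\infty$ and $p'=p/(p-1)$. The space $\ee$ is dense in $L^p$, the map $x\mapsto e(x)\in L^p$ is continuous, and the $L^p$- and $L^2$-norms are equivalent on each $\hh^{\odot n}$ (see \cite[Theorem 5.10]{Jan}). For $x=u+\I v$ with real $u,v$, set
\[
x^\sharp=(p-1)u+\I v,\qquad |x|_p^2=\re\is x{x^\sharp}=(p-1)\|u\|^2+\|v\|^2 .
\]
Then $\|e(x)\|_{L^p}=\exp(|x|_p^2/2)$, and the real norms $|\cdot|_p$ and $|\cdot|_{p'}$ are dual with respect to $\re\is\cdot\cdot$. Denote by $\cp$ the multiplicative semigroup of all $C\in\ogr\hh$ such that $|Cx|_p\Le|x|_p$ for every $x$. The following case of complex hypercontractivity (see \cite{Wei,Lieb,Jan2}) is proved in Appendix \ref{app}.

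\begin{thm}\label{hyp}
If $C\in\cp$, then the map $e(x)\mapsto e(Cx)$ extends to a linear contraction $\Ga_p(C)$ on $L^p$.
\end{thm}

We call $(A,p)$ \emph{admissible} if $A$ is a contraction, $1<p<\infty$, and either $p=2$ or $A$ is real. In this case, with $c_p=\min\{p-1,p'-1\}\Le1$,
\begin{equation}\label{defect}
|x|_p^2-|Ax|_p^2\Ge c_p(\|x\|^2-\|Ax\|^2),\quad x\in\hh,
\end{equation}
so $A\in\cp$. The adjoint of $\Ga_p(A)$ with respect to the $L^2$-pairing is $\Ga_{p'}(A^*)$. For composition operators only $p=2$ is needed. Then $x^\sharp=x$, $\mathcal C_2$ is the set of all contractions, and $\Ga_2(A)=\Ga(A)$.

\begin{lem}\label{elem}
Let $T$ be a bounded operator on a Banach space $X$.
\begin{enumerate}
\item[(i)] If $s\in\cbb$ and $\E^{-ts}\sap(T)\subseteq\sap(T)$ for all $t\Ge0$, then $\E^{-ts}\sigma(T)\subseteq\sigma(T)$ for all $t\Ge0$.
\item[(ii)] If $\rho>0$ and $\sigma(T)\cap\rho\tbb=\varnothing$, then for all sufficiently large $N$,
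\[
4\rho^{-N}\|T^Nf\|\Le\|f\|+\rho^{-2N}\|T^{2N}f\|,\quad f\in X.
\]
\item[(iii)] Let $X_0$ be a dense $T$-invariant vector subspace and $\alpha\in\cbb$. If there are linear maps $J_k\colon X_0\to X$ such that
\begin{equation}\label{Jk}
\|J_kf\|\to\|f\|\quad\text{and}\quad TJ_kf-\alpha J_kTf\to0
\end{equation}
for all $f\in X_0$, then $\alpha\sap(T)\subseteq\sap(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A path $t\mapsto\E^{-ts}\lambda$ which leaves $\sigma(T)$ must meet $\partial\sigma(T)\subseteq\sap(T)$. From then on it stays in $\sap(T)$.

(ii) Put $S=T/\rho$. Let $P_-$ and $P_+$ be its Riesz projections for the inside and the outside of $\tbb$, and let $S_\pm$ be the corresponding parts of $S$. Then $S^N=S_-^NP_-+S_+^{-N}P_+S^{2N}$, while $\|S_-^N\|\to0$ and $\|S_+^{-N}\|\to0$.

(iii) It follows from \eqref{Jk} that
\begin{equation}\label{Jk2}
\|(T-\alpha\lambda)J_kf\|\to|\alpha|\,\|(T-\lambda)f\|,\quad\lambda\in\cbb,
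\end{equation}
and approximate eigenvectors can be chosen in $X_0$.
\end{proof}

\section{\label{s3}Quasi-sectorial contractions and the cone $\Si_p(A)$}
Let $A$ be a contraction. We say that $B=I-A$ is \emph{sectorial} if $|\im\is{Bx}x|\Le c\|x\|_R^2$ for some $c$ and all $x$. Borrowing the term from \cite{CZ}, we call $A$ \emph{quasi-sectorial} if $B$ is sectorial and $\sigma(A)\cap\tbb\subseteq\{1\}$. In this case $B=R^{1/2}(I+\I H)R^{1/2}$, where $H$ is a bounded selfadjoint operator reduced by $\overline{\ob R}$. With $M=\|I+\I H\|$ we have
\begin{equation}\label{form}
|\is{Bx}y|\Le M\|x\|_R\|y\|_R,\quad x,y\in\hh.
\end{equation}
The adjoint $A^*$ is quasi-sectorial with the same $R$ and $M$.

\begin{lem}\label{qs}
Suppose $A$ is quasi-sectorial. Then
\begin{enumerate}
\item[(i)] there are $\varepsilon_n\to0$ such that $\|A^nBx\|\Le\varepsilon_n\|x\|_R$ for all $x$,
\item[(ii)] there are $N\Ge1$ and $a>0$ such that
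\[
a\max\{\|x\|_R^2,\|A^Nx\|_R^2\}\Le\|x\|^2-\|A^Nx\|^2,\quad x\in\hh,
\]
\item[(iii)] if $Bx_k\to0$ and $\sup_k\|x_k\|_R<\infty$, then $R^{1/2}x_k\to0$ weakly.
\end{enumerate}
The same $\varepsilon_n$, $N$ and $a$ can be used for $A^*$.
\end{lem}
\begin{proof}
(i) The Katznelson-Tzafriri theorem \cite{KT} states that $\|A^n(I-A)\|\to0$ for every contraction with $\sigma(A)\cap\tbb\subseteq\{1\}$. Since $\|A^{*n}y\|_R^2\Le\|A^nB\|\|y\|^2$, the inequality \eqref{form} gives (i) with $\varepsilon_n=M\|A^nB\|^{1/2}$.

(ii) Put $q_n(x)=\|x\|^2-\|A^nx\|^2=\sum_{j<n}\|DA^jx\|^2$. Choose $n$ with $\varepsilon_n\Le1$ and let $N=n+1$. Then
\[
\|Bx\|^2=q_n(x-Ax)+\|A^nBx\|^2\Le4q_N(x)+\|x\|_R^2 .
\]
By \eqref{en}, $\|x\|_R^2\Le5q_N(x)$. Also $\|Ax\|_R\Le\|x\|_R+\sqrt2\|Bx\|\Le3\|x\|_R$. So we may take $a=9^{-N}/5$.

(iii) The vectors $w_k=(I+\I H)R^{1/2}x_k$ form a bounded sequence in $\overline{\ob R}$, and $R^{1/2}w_k\to0$. Hence $w_k\to0$ weakly. Now apply $(I+\I H)^{-1}$.
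\end{proof}

For an admissible pair $(A,p)$ we define
\[
\Si_p(A)=\big\{s\in\cbb\colon \is{Bx_k}{x_k^\sharp}\to s\text{ and }Bx_k\to0\text{ for some sequence }\{x_k\}\subseteq\hh\big\},
\]
and we abbreviate $\Si_2(A)$ to $\Si(A)$. Let $\varOmega_p(A)$ be the set of all $\omega\in\cbb$ such that $\re(\omega s)>0$ for every nonzero $s\in\Si_p(A)$.

\begin{lem}\label{cone}
Suppose $(A,p)$ is admissible and $A$ is quasi-sectorial. Then
\begin{enumerate}
\item[(i)] every sequence $\{x_k\}$ as in the definition of $\Si_p(A)$ satisfies $\is{By}{x_k^\sharp}\to0$ for all $y\in\hh$,
\item[(ii)] $\Si_p(A)$ is a closed convex cone contained in $\sbb_\vartheta$ for some $\vartheta<\pi/2$, and it contains every $s$ such that $\re(\omega s)\Ge0$ for all $\omega\in\varOmega_p(A)\setminus(-\infty,0]$,
\item[(iii)] for each $\omega\in\varOmega_p(A)$ there is $c\Ge0$ such that
\[
\re\is{\omega Bx}{x^\sharp}\Ge-c\|Bx\|^2,\quad x\in\hh,
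\]
\item[(iv)] $\Si_p(A)=\{0\}$ if and only if $r(A_0)<1$,
\item[(v)] $\Si_p(A^n)=\Si_p(A)$ for all $n\Ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $p\ne2$, then $B$ and $R$ are real. Hence, in all cases, $R^{1/2}x^\sharp=(R^{1/2}x)^\sharp$ and
\begin{equation}\label{sharp}
c_p\|x\|_R^2\Le\re\is{Bx}{x^\sharp}\Le|\is{Bx}{x^\sharp}|\Le pM\|x\|_R^2 .
\end{equation}

(i) By \eqref{sharp} and Lemma \ref{qs}(iii), $R^{1/2}x_k^\sharp\to0$ weakly. It remains to note that $By\in\ob{R^{1/2}}$.

(ii) The set $\Si_p(A)$ is a cone by scaling, it is closed by a diagonal argument, and it lies in a sector by \eqref{sharp}. Suppose $\{x_k\}$ and $\{y_k\}$ produce $s$ and $s'$. For fixed $k$, both $\is{By_l}{x_k^\sharp}$ and $\is{Bx_k}{y_l^\sharp}$ tend to $0$ as $l\to\infty$. Hence $x_k+y_{l_k}$ produces $s+s'$ if $l_k$ grows fast enough. This proves convexity. The set $\varOmega_p(A)$ is open, and it contains $\omega+\varepsilon$ whenever $\varepsilon>0$ and $\omega$ belongs to the dual cone $\{\omega\colon\re(\omega s)\Ge0\text{ for all }s\in\Si_p(A)\}$. So $\varOmega_p(A)\setminus(-\infty,0]$ is dense in the dual cone, and the bipolar theorem applies.

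(iii) Otherwise there are $x_k$ with $\re\is{\omega Bx_k}{x_k^\sharp}<-k\|Bx_k\|^2$ and, after scaling, $|\is{Bx_k}{x_k^\sharp}|=1$. Then $Bx_k\to0$, and a subsequence produces $s\in\Si_p(A)$ with $|s|=1$ and $\re(\omega s)\Le0$. This is impossible.

(iv) Note that $A_{\mathrm u}$ is an identity operator and that $I-A_0$ has dense range. If $r(A_0)<1$, then $I-A_0$ is invertible. So $\|x\|_R\Le c\|Bx\|$, and $\Si_p(A)=\{0\}$ by \eqref{sharp}. Conversely, if $\Si_p(A)=\{0\}$, then (iii) with $\omega=-1$ and \eqref{sharp} give $\|x\|_R\Le c\|Bx\|$ for some $c$. By \eqref{form}, $|\is{Bx}y|\Le Mc^2\|Bx\|\|By\|$. Hence $I-A_0$ is bounded below, and thus invertible. This means that $r(A_0)<1$.

(v) The operator $P=I+A+\dots+A^{n-1}$ is invertible, and $P^{-1}=\frac1nI+P_1B$ for some $P_1\in\ogr\hh$. If $y=P^{-1}x$, then $(I-A^n)y=Bx$ and
\[
\is{(I-A^n)y}{y^\sharp}=\tfrac1n\is{Bx}{x^\sharp}+O(\|Bx\|^2).\qedhere
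\]
\end{proof}

\begin{lem}\label{angle}
If $A$ is real and quasi-sectorial, and $r(A_0)=1$, then $\Si_p(A)=\sbb_{\theta_p}$ for $1<p<\infty$, where $\theta_p\in[0,\pi/2)$ and
\[
\cos\theta_p=\frac{2\sqrt{p-1}}{p}\cos\theta_2 .
\]
\end{lem}
\begin{proof}
The closed convex cone $\Si_p(A)$ is nonzero and symmetric about $\rbb$, so it is a sector $\sbb_{\theta_p}$. Consider the real vector space of sequences $u=\{u_k\}$ of real vectors such that $Bu_k\to0$ and $\sup_k\|u_k\|_R<\infty$. Taking limits along a free ultrafilter, put $(u,v)=\lim\is{Ru_k}{v_k}$. By \eqref{form}, there is a bounded skew-symmetric operator $J$ on the associated real Hilbert space such that $\lim\is{Bu_k}{v_k}=(u,v)+(Ju,v)$. Substituting $x_k=u_k+\I v_k$, we see that $\Si_p(A)$ consists of the numbers
\[
(p-1)(u,u)+(v,v)+\I\big((p-2)v+pJv,u\big).
\]
Therefore
\[
\tan\theta_p=\frac{\|(p-2)I+pJ\|}{2\sqrt{p-1}}=\frac{\sqrt{(p-2)^2+p^2\|J\|^2}}{2\sqrt{p-1}} .
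\]
In particular $\tan\theta_2=\|J\|$, and the formula follows.
\end{proof}

\begin{dfn}\label{types}
For a contraction $A$, let $\gfrak(A)$ be the subgroup of $\tbb$ generated by $\sigma(A)\cap\tbb$. We say that $A$ is
\begin{enumerate}
\item[$\bullet$] of \emph{type I} if $r(A_0)<1$,
\item[$\bullet$] of \emph{type II} if $r(A_0)=1$, $\gfrak(A)$ has finite order $m$, and $I-A^m$ is sectorial,
\item[$\bullet$] of \emph{type III} otherwise.
\end{enumerate}
\end{dfn}

If $\dim\hh<\infty$, only type I occurs. If $A$ is of type II, then $A^m$ is quasi-sectorial. Its completely nonunitary part is $A_0^m$, because $A_0$ has no unimodular eigenvalues. Hence $\Si_p(A^m)\ne\{0\}$ whenever $(A,p)$ is admissible. We also have $\overline{\gfrak(A)}\subseteq\varPi(A)$ for every contraction, since closed subsemigroups of $\tbb$ are groups.

\section{\label{s4}The spectrum of $\Ga_p(A)$ (upper estimate)}
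In this section $(A,p)$ is admissible and $A$ is quasi-sectorial. For $Z\in\ogr\hh$, let $[Z]\in[0,\infty]$ be the infimum of all $c\Ge0$ such that $|\is{Zx}y|\Le c\|x\|_R\|y\|_R$ for all $x,y$. Thus $[B]\Le M$. The point of the next lemma is that the power of $A$ grows only linearly with $[Z]$.

\begin{lem}\label{absorb}
There exists $\gamma>0$ such that $A^j(I+Z)\in\cp$ whenever $Z\in\ogr\hh$ commutes with $A$ and $j\Ge\gamma(1+[Z])$.
\end{lem}
\begin{proof}
We first make a general observation. Suppose $(S,p)$ is admissible, $\alpha>0$, and
\begin{equation}\label{S}
\alpha\|Sx\|_R^2\Le\|x\|^2-\|Sx\|^2,\qquad \alpha\|S^*x\|_R^2\Le\|x\|^2-\|S^*x\|^2
\end{equation}
for all $x$. Then
\begin{equation}\label{sand}
S(I+Z)S\in\cp\quad\text{whenever }[Z]\Le c_p\alpha .
\end{equation}
Indeed, by the Cauchy-Schwarz inequality and \eqref{defect},
\begin{align*}
\re\is{(I+Z)Sx}{S^*y}&\Le|Sx|_p|S^*y|_{p'}+c_p\alpha\|Sx\|_R\|S^*y\|_R\\
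&\Le\big(|Sx|_p^2+c_p\alpha\|Sx\|_R^2\big)^{1/2}\big(|S^*y|_{p'}^2+c_p\alpha\|S^*y\|_R^2\big)^{1/2}\\
&\Le|x|_p|y|_{p'},
\end{align*}
and \eqref{sand} follows by duality.

By Lemma \ref{qs}(ii), the condition \eqref{S} holds for $S=A^N$ and $\alpha=a$. It also holds for $S=(I+\tau B)^{-1}$ and $\alpha=2\tau>0$, because $\|(I+\tau B)x\|^2\Ge\|x\|^2+2\tau\|x\|_R^2$, and likewise for $B^*$.

If $\tau\Ge0$ and $y=(I+\tau B)x$, then $\|x\|_R^2\Le\re\is{Bx}y\Le M\|x\|_R\|y\|_R$. Consequently, $[B(I+\tau B)^{-1}]\Le M^2$. Put $\varepsilon=c_pa/M^2$. By \eqref{sand},
\[
A^{2N}\big(I+(\tau+\varepsilon)B\big)(I+\tau B)^{-1}=A^N\big(I+\varepsilon B(I+\tau B)^{-1}\big)A^N\in\cp .
\]
Multiplying these operators for $\tau=0,\varepsilon,\dots,(k-1)\varepsilon$, we get $A^{2Nk}(I+k\varepsilon B)\in\cp$. If $Z$ commutes with $A$ and $[Z]\Le2c_pk\varepsilon$, then \eqref{sand} also gives $(I+k\varepsilon B)^{-2}(I+Z)\in\cp$. Hence
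\[
A^{4Nk}(I+Z)=\big(A^{2Nk}(I+k\varepsilon B)\big)^2(I+k\varepsilon B)^{-2}(I+Z)\in\cp .
\]
Taking the least such $k\Ge1$ and using $A\in\cp$ proves the lemma.
\end{proof}

\begin{pro}\label{upper}
If $(A,p)$ is admissible and $A$ is quasi-sectorial, then
\[
\sigma(\Ga_p(A))\subseteq\{0\}\cup\varPi(A)\,\E^{-\Si_p(A)} .
\]
\end{pro}
\begin{proof}
Fix a nonzero $\lambda\in\sigma(\Ga_p(A))$.

{\sc Step 1.} \emph{A determinant associated with $\lambda$.}

Let $\{A\}''$ be the bicommutant of $A$. The operators $\Ga_p(C)$ with $C\in\cp\cap\{A\}''$ commute with each other. A maximal commutative subalgebra of $\ogr{L^p}$ containing them is a unital Banach algebra in which spectra are the same as in $\ogr{L^p}$. Hence it has a character $\chi$ with $\chi(\Ga_p(A))=\lambda$.

Let $\mathcal M$ be the set of all $C\in\{A\}''$ such that $A^jC\in\cp$ for some $j\Ge0$. For such $C$ and $j$ put
\[
\varDelta(C)=\lambda^{-j}\chi\big(\Ga_p(A^jC)\big).
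\]
Since $\Ga_p$ and $\chi$ are multiplicative, this number does not depend on $j$, and $\varDelta$ is a multiplicative function on the semigroup $\mathcal M$. Moreover, $\varDelta(I)=1$, $\varDelta(A)=\lambda$ and
\begin{equation}\label{det}
|\varDelta(C)|\Le|\lambda|^{-j}\quad\text{if }A^jC\in\cp .
\end{equation}
By Lemma \ref{absorb}, we may define
\[
F(z)=\varDelta(I+zB),\quad z\in\cbb .
\]
On the disc $\gamma(1+M|z|)<j$, the operators $\Ga_p(A^j(I+zB))$ are contractions whose matrix elements between vectors of $\ee$ are holomorphic in $z$. So they depend holomorphically on $z$ in the operator norm. Thus $F$ is entire. By \eqref{det}, it is of exponential type. Also $F(0)=1$ and $F(-1)=\lambda$.

{\sc Step 2.} \emph{Factorization of $F$.}

If $I+zB$ is invertible, then
\[
(I+zB)^{-1}=I-zB+z^2B(I+zB)^{-1}B,
\]
and $[B(I+zB)^{-1}B]\Le2\|(I+zB)^{-1}\|$ by \eqref{en}. By Lemma \ref{absorb}, $(I+zB)^{-1}\in\mathcal M$, and so $F(z)\ne0$. The zeros of $F$, listed with multiplicities, are therefore of the form $-1/\beta_j$ with $\beta_j\in\sigma(B)\setminus\{0\}$. The list may be finite or empty.

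By Lindel\"of's theorem \cite[Theorem 2.10.1]{Boas}, the sums of the reciprocals of the zeros of modulus at most $t$ of such a function are bounded in $t$. Since $\sigma(B)\subseteq\sbb_\vartheta$ for some $\vartheta<\pi/2$, it follows that $\sum_j|\beta_j|<\infty$. Hadamard's factorization theorem now yields $s\in\cbb$ such that
\begin{equation}\label{had}
F(z)=\E^{sz}\prod_j(1+\beta_jz),\quad z\in\cbb .
\end{equation}
In particular $\lambda=\E^{-s}\prod_j(1-\beta_j)$. The last product belongs to $\varPi(A)$, because $1-\beta_j\in\sigma(A)$.

{\sc Step 3.} \emph{The number $s$ belongs to $\Si_p(A)$.}

Take $\omega\in\varOmega_p(A)\setminus(-\infty,0]$. Put $\omega_t=1-t+t\omega$ for $t\in[0,1]$, and $\delta=\min_t|\omega_t|>0$. By Lemma \ref{cone}(iii) and \eqref{sharp}, $\re\is{\omega_tBx}{x^\sharp}\Ge-c\|Bx\|^2$ with $c$ independent of $t$. Hence, for $\rho>2c/(c_p\delta^2)$,
\begin{align*}
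|x+\rho\omega_tBx|_p^2&=|x|_p^2+2\rho\re\is{\omega_tBx}{x^\sharp}+\rho^2|\omega_tBx|_p^2\\
&\Ge|x|_p^2+(c_p\delta^2\rho^2-2c\rho)\|Bx\|^2\Ge|x|_p^2 .
\end{align*}
The operators $I+\rho\omega_tB$, $t\in[0,1]$, are thus uniformly bounded below, and the one with $t=0$ is invertible. By continuity all of them are invertible, and $(I+\rho\omega B)^{-1}\in\cp$. By \eqref{det}, $|F(\rho\omega)|\Ge1$. Now \eqref{had} gives
\[
0\Le\re(\omega s)+\frac1\rho\sum_j\log(1+\rho|\omega\beta_j|).
\]
The last term tends to $0$ as $\rho\to\infty$, by dominated convergence. So $\re(\omega s)\Ge0$, and Lemma \ref{cone}(ii) shows that $s\in\Si_p(A)$.
\end{proof}

\section{\label{s5}The spectra of $\Ga_p(A)$ and $T_{A+b}$ (lower estimates)}
In this section $(A,p)$ is admissible. The letter $T$ stands either for $\Ga_p(A)$, in which case we put $b=0$, or for a bounded operator $T_{A+b}$, in which case $p=2$. In both cases $Te(y)=e(Ay+b)$.

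\begin{lem}\label{prod}
$\varPi(A)\subseteq\sigma(\Ga_p(A))$.
\end{lem}
\begin{proof}
Let $\lambda\in\sigma(A)^{[n]}$. By Lemma \ref{tens}, $\lambda\in\sap(A^{\odot n})$ or $\bar\lambda\in\sap((A^*)^{\odot n})$. The $L^2$-, $L^p$- and $L^{p'}$-norms are equivalent on $\hh^{\odot n}$. So $\lambda\in\sap(\Ga_p(A))$ or $\bar\lambda\in\sap(\Ga_{p'}(A^*))$.
\end{proof}

\begin{lem}\label{rot}
Let $\zeta\in\sigma(A)\cap\tbb$. Then
\begin{enumerate}
\item[(i)] $\zeta\sap(T)\subseteq\sap(T)$,
\item[(ii)] $\nu(A^{\odot(n+1)}-\zeta\lambda)\Le\nu(A^{\odot n}-\lambda)$ for all $n\Ge0$ and $\lambda\in\cbb$, where $\nu(S)=\inf_{\|f\|=1}\|Sf\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose unit vectors $x_k$ with $(A-\zeta)x_k\to0$. We construct maps $J_k$ satisfying \eqref{Jk} on $\ee$ with $\alpha=\zeta$.

{\sc Case 1.} $p=2$ and $Ax=\zeta x$ for some unit vector $x$.

The line $\cbb x$ reduces $A$, and $b\perp x$ because $D_*x=0$. Under the identification $\ff(\hh)=\ell^2\otimes\ff(x^\perp)$ we have $T=\operatorname{diag}(\zeta^n)\otimes T'$ for some $T'$. Let each $J_k$ be the unilateral shift on the first factor. It is an isometry and $TJ_k=\zeta J_kT$.

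{\sc Case 2.} $p=2$ and $\zeta$ is not an eigenvalue of $A$.

Now $x_k\to0$ weakly. Put $J_k=a^\dagger(x_k)$. For $f\in\ee$ we have $a(x_k)f\to0$, so $\|J_kf\|\to\|f\|$ by \eqref{ccr}. Moreover,
\[
TJ_kf-\zeta J_kTf=a^\dagger\big((A-\zeta)x_k\big)Tf\to0 .
\]

In both cases $J_k$ maps $\hh^{\odot n}$ into $\hh^{\odot(n+1)}$, and if $b=0$, then \eqref{Jk} holds for $f\in\hh^{\odot n}$ for the same reasons. Thus (ii) follows from \eqref{Jk2}.

{\sc Case 3.} $p\ne2$.

Here $A$ is real. Let $\widetilde W$ be an independent copy of $W$. The process $W'(x)=W(Ax)+\widetilde W(Dx)$ is isonormal. Mehler's formula, which is immediate on $\ee$, reads $Tf=\ebb(f(W')\mid W)$. Let $J_k$ be multiplication by the unimodular function $\eta_k(W)=W(x_k)/|W(x_k)|$. Since $Dx_k\to0$, we have $W'(x_k)-\zeta W(x_k)\to0$ in $L^2$. The real or the imaginary part of $W(x_k)$ has variance at least $1/2$, so the probability that $|W(x_k)|<\delta$ is $O(\delta)$ uniformly in $k$. Hence $\eta_k(W')-\zeta\eta_k(W)\to0$ in probability. By dominated convergence,
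\[
TJ_kf-\zeta J_kTf=\ebb\big((\eta_k(W')-\zeta\eta_k(W))f(W')\mid W\big)\to0\quad\text{in }L^p .
\]

In all cases, Lemma \ref{elem}(iii) gives (i).
\end{proof}

\begin{lem}\label{weyl}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $A$ is quasi-sectorial, then $\E^{-\Si_p(A)}\sigma(\Ga_p(A))\subseteq\sigma(\Ga_p(A))$.
\item[(ii)] If $B$ is not sectorial, then $\sap(T)$ is invariant under all rotations.
\end{enumerate}
\end{lem}
\begin{proof}
For $x=u+\I v$ with real $u,v$, let $U_x$ be the operator which first replaces each $W(y)$ by $W(y)-p\is yu$ and then multiplies by $\exp(W(x)-p\|u\|^2/2)$. By the Cameron-Martin formula, $U_x$ is an isometry of $L^p$. A calculation gives
\[
U_xe(y)=c(x)\,\E^{-\is y{x^\sharp}}e(x+y),\quad y\in\hh,
\]
with a nonzero constant $c(x)$. In particular, $U_x$ is onto and
\begin{equation}\label{conj}
U_x^{-1}TU_xe(y)=\E^{\is{b-Bx-By}{x^\sharp}}\,e(Ay+b-Bx).
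\end{equation}
Suppose that a sequence $\{x_k\}$ satisfies
\begin{equation}\label{seq}
Bx_k\to0,\quad \is{Bx_k}{x_k^\sharp}\to s,\quad \is{b-By}{x_k^\sharp}\to0\ \text{ for all }y\in\hh .
\end{equation}
By \eqref{conj}, $U_{x_k}^{-1}TU_{x_k}f\to\E^{-s}Tf$ for $f\in\ee$. Replacing $x_k$ by $\sqrt t\,x_k$ and using Lemma \ref{elem}(iii), we obtain
\begin{equation}\label{flow}
\E^{-ts}\sap(T)\subseteq\sap(T),\quad t\Ge0 .
\end{equation}

(i) By Lemma \ref{cone}(i), each $s\in\Si_p(A)$ admits a sequence \eqref{seq} with $b=0$. Apply \eqref{flow} and Lemma \ref{elem}(i).

(ii) There are $x_k$ such that $\|x_k\|_R\to0$ and $\is{Bx_k}{x_k}$ tends to $\I$ or to $-\I$. Then also $\|x_k^\sharp\|_R\to0$. By \eqref{en}, the vectors $Bx_k$, $B^*x_k^\sharp$ and $D_*x_k^\sharp$ tend to $0$. If $B$ is real, then
\[
\is{Bx}{x^\sharp}=\tfrac p2\is{Bx}x+\tfrac{p-2}2\is{Rx}{\bar x},
\]
and this is trivially true if $p=2$. Since $b\in\ob{D_*}$, the conditions \eqref{seq} hold with $s=\I p/2$ or $s=-\I p/2$. Now use \eqref{flow}.
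\end{proof}

\begin{cor}\label{circ}
If $A$ is of type III, then $\sigma(T)$ is invariant under all rotations.
\end{cor}
\begin{proof}
By Lemma \ref{elem}(i), it suffices to prove this for $\sap(T)$. By Lemma \ref{rot}(i), this closed set is invariant under $\overline{\gfrak(A)}$. This settles the case of infinite $\gfrak(A)$. If $\gfrak(A)$ has finite order $m$, then $I-A^m$ is not sectorial. By Lemma \ref{weyl}(ii), the set $\sap(T^m)=\{\lambda^m\colon\lambda\in\sap(T)\}$ is rotation invariant. As $\sap(T)$ is invariant under the $m$-th roots of unity, it is the full preimage of this set under $z\mapsto z^m$.
\end{proof}

\begin{lem}\label{circles}
If $r(A_0)=1$, then $\sigma(\Ga_p(A))$ meets $\rho\tbb$ for every $\rho\in(0,1)$.
\end{lem}
\begin{proof}
Suppose it misses $\rho\tbb$. Take $N$ as in Lemma \ref{elem}(ii), so large that $\ell:=N\log(1/\rho)>\log3$. Put $q(x)=\|x\|^2-\|A^Nx\|^2$. Let $x$ be a vector with $q(x)>0$, real if $p\ne2$, and scale it so that $\frac{p-1}2q(x)=\ell$. Since
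\[
\|\Ga_p(A)^je(x)\|_{L^p}=\exp\big(\tfrac{p-1}2\|A^jx\|^2\big),
\]
Lemma \ref{elem}(ii) with $f=e(x)$ gives $4\Le1+\exp\big(\ell-\ell q(A^Nx)/q(x)\big)$. That is,
\[
q(A^Nx)\Le\vartheta q(x),\qquad\vartheta:=1-\ell^{-1}\log3\in(0,1).
\]
By homogeneity, continuity and, if $p\neq2$, splitting into real and imaginary parts, this inequality holds for all $x\in\hh$. It is trivial if $q\equiv0$.

Let $Q$ and $Q_*$ be the strong limits of $A^{*n}A^n$ and $A^nA^{*n}$. We have $\is{(I-Q)x}x=\sum_{j\Ge0}q(A^{jN}x)$, so $\|(I-Q)^{1/2}A^{kN}\|^2\Le\vartheta^k$. Thus
\begin{equation}\label{Q}
\|(I-Q)A^n\|\to0 .
\end{equation}
Multiplying by $A^{*n}$ on the right, we get $Q_*=QQ_*$. The spectrum of $\Ga_{p'}(A^*)$ also misses $\rho\tbb$, so likewise $Q=Q_*Q$. Taking adjoints, we conclude that $Q=Q_*=Q^2$. Hence $Q$ is the orthogonal projection onto the space of $A_{\mathrm u}$. Now \eqref{Q} says that $\|A_0^n\|\to0$, contrary to $r(A_0)=1$.
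\end{proof}

\section{\label{s6}The spectrum of the second quantization}
The two estimates match, and give our first main result.

\begin{thm}\label{main1}
Let $A\in\ogr\hh$ be a contraction and $1<p<\infty$. If $p\ne2$, assume that $A$ is real.
\begin{enumerate}
\item[(i)] If $A$ is of type I, then $\sigma(\Ga_p(A))=\varPi(A)$.
\item[(ii)] If $A$ is of type II and $m$ is the order of $\gfrak(A)$, then
\[
\sigma(\Ga_p(A))=\{0\}\cup\varPi(A)\,\E^{-\Si_p(A^m)} .
\]
For real $A$ we have $\Si_p(A^m)=\sbb_{\theta_p}$, where $\cos\theta_p=\frac{2\sqrt{p-1}}p\cos\theta_2$.
\item[(iii)] If $A$ is of type III, then $\sigma(\Ga_p(A))$ is the closed unit disc.
\end{enumerate}
\end{thm}
\begin{proof}
(i) One inclusion is Lemma \ref{prod}. For the other, write $\Ga_p(A)$ as the product of the commuting operators $\Ga_p(A_{\mathrm u}\oplus I)$ and $\Ga_p(I\oplus A_0)$. Both $A_{\mathrm u}\oplus I$ and $I\oplus A_0$ are real if $A$ is. As $\varPi(A)$ is a semigroup, it suffices to show that it contains the spectra of both factors.

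The first factor is an invertible isometry, and its $m$-th power is the identity if $\gfrak(A)$ has finite order $m$. So its spectrum lies in $\overline{\gfrak(A)}\subseteq\varPi(A)$. If $A_0$ is absent, the second factor is the identity. Otherwise $0\in\varPi(A)$. Since $I-A_0$ is invertible, its real part is bounded below by \eqref{en}, and so $I\oplus A_0$ is quasi-sectorial. By Proposition \ref{upper} and Lemma \ref{cone}(iv), the spectrum of the second factor lies in $\{0\}\cup\varPi(I\oplus A_0)\subseteq\varPi(A)$.

(ii) By Lemma \ref{circles}, $0\in\sigma(\Ga_p(A))$. Applying Proposition \ref{upper} and Lemmata \ref{prod} and \ref{weyl}(i) to $A^m$, we get
\[
\sigma(\Ga_p(A)^m)=\{0\}\cup\varPi(A^m)\,\E^{-\Si_p(A^m)} .
\]
Thus the two sides of the asserted equality have the same image under $z\mapsto z^m$. It remains to check that both are invariant under $\gfrak(A)$, the group of $m$-th roots of unity. For the right side this holds because $\gfrak(A)\subseteq\varPi(A)$. For the left side, apply Lemma \ref{rot}(i) to $\Ga_p(A)$ and to its adjoint $\Ga_{p'}(A^*)$. The last assertion is Lemma \ref{angle}.

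(iii) The spectrum lies in the closed unit disc, is rotation invariant by Corollary \ref{circ}, and meets each circle $\rho\tbb$ with $0<\rho<1$ by Lemma \ref{circles}.
\end{proof}

The next corollary was proved in \cite{vN} for $\|A\|<1$.

\begin{cor}
For every contraction $A$, the operators $\bigoplus_{n\Ge0}A^{\otimes n}$ and $\Ga(A)$ have the same spectrum.
\end{cor}
\begin{proof}
The contraction $\hat A=A\oplus A\oplus\cdots$ has the same spectrum and type as $A$. In type II, the inequalities of Lemma \ref{cone}(iii) pass from $A^m$ to $\hat A^m$, so $\Si(\hat A^m)\subseteq\Si(A^m)$ by Lemma \ref{cone}(ii). Hence $\sigma(\Ga(\hat A))\subseteq\sigma(\Ga(A))$. Finally, $\Ga(A)$ is an orthogonal summand of $\bigoplus_nA^{\otimes n}$, which in turn is an orthogonal summand of $\Ga(\hat A)$.
\end{proof}

\begin{exa}\label{volt}
Let $0<\alpha<1$, $\hh=L^2(0,1)$ and
\[
(V^\alpha y)(t)=\frac1{\Gamma(\alpha)}\int_0^t\tau^{\alpha-1}y(t-\tau)\,d\tau ,
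\]
where $\Gamma$ is Euler's function. The operator $V^\alpha$ is injective and quasinilpotent. It is a compression of the Fourier multiplier $(\I\xi)^{-\alpha}$, so its numerical range lies in $\sbb_{\alpha\pi/2}$. Hence $A=(I+V^\alpha)^{-1}$ is a completely nonunitary contraction with $\sigma(A)=\{1\}$. For $x=(I+V^\alpha)y$ we have
\[
Bx=V^\alpha y,\qquad\is{Bx}x=\is{V^\alpha y}y+\|V^\alpha y\|^2\in\sbb_{\alpha\pi/2}.
\]
So $A$ is of type II with $m=1$. For $y_k(t)=k^{\alpha/2}\E^{\pm\I kt}$, the substitution $\tau\mapsto\tau/k$ shows that $V^\alpha y_k\to0$ and $\is{V^\alpha y_k}{y_k}\to\E^{\mp\I\alpha\pi/2}$. Thus $\Si(A)=\sbb_{\alpha\pi/2}$ and
\[
\sigma(\Ga(A))=\{0\}\cup\{\E^{-s}\colon s\in\sbb_{\alpha\pi/2}\},
\]
although $\sigma(A^{\odot n})=\{1\}$ for every $n$.
\end{exa}

\section{\label{s7}The spectrum of $C_A$ in $\varPhi(\hh)$}
Let $\varPhi(z)=\sum_{n\Ge0}a_nz^n$ be a nonconstant entire function with $a_n\Ge0$, and put $\zscr=\{n\colon a_n>0\}$. Let $A\in\ogr\hh$. By \cite[Theorems 7.2 and 8.2]{SS}, the operator $C_A$ is bounded on $\varPhi(\hh)$ if and only if $\zscr$ is finite or $\|A\|\Le1$, and $C_A^*$ is antiunitarily equivalent to $\bigoplus_{n\in\zscr}A^{\odot n}$. So $C_A$ has the same spectrum as this orthogonal sum. Together with Theorem \ref{main1}, the following result describes it in all cases.

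\begin{thm}\label{allphi}
Suppose $C_A$ is bounded on $\varPhi(\hh)$. Put $E=\bigcup_{n\in\zscr}\sigma(A)^{[n]}$.
\begin{enumerate}
\item[(i)] If $\zscr$ is finite, then $\sigma(C_A)=E$.
\item[(ii)] If $\zscr$ is infinite and $r(A)<1$, then $\sigma(C_A)=E\cup\{0\}$.
\item[(iii)] If $\zscr$ is infinite and $\zeta\in\sigma(A)\cap\tbb$, then
\[
\sigma(C_A)=E\cup\big(K\cdot\sigma(\Ga(\bar\zeta A))\big),
\]
where $K$ is the set of subsequential limits of $\{\zeta^n\}_{n\in\zscr}$.
\end{enumerate}
\end{thm}
\begin{proof}
The assertions (i) and (ii) follow from Lemma \ref{tens} and, for (ii), from the estimate $r(\bigoplus_{n\Ge k}A^{\odot n})\Le r(A)^k$, which is a consequence of Gelfand's formula.

(iii) Put $A'=\bar\zeta A$ and
\[
d_n(\lambda)=\min\big\{\nu(A'^{\odot n}-\lambda),\ \nu((A'^{\odot n}-\lambda)^*)\big\}.
\]
This is the reciprocal of the norm of the resolvent of $A'^{\odot n}$, and it is $0$ on the spectrum. The functions $d_n$ are $1$-Lipschitz. Since $1\in\sigma(A')$, Lemma \ref{rot}(ii) applied to $A'$ and $A'^*$ shows that $d_{n+1}\Le d_n$. Hence $d_n$ converges locally uniformly to $d=\inf_nd_n$, whose zero set is $\sigma(\Ga(A'))$.

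Now $\lambda\in\sigma(C_A)$ if and only if $\inf_{n\in\zscr}d_n(\bar\zeta^n\lambda)=0$. This happens exactly when one of the terms vanishes, that is $\lambda\in E$, or when their lower limit $\min_{\omega\in K}d(\bar\omega\lambda)$ vanishes.
\end{proof}

\section{\label{s8}The spectrum of $C_{A+b}$ in $\exp(\hh)$}
Given a contraction $A$, define the vector space
\[
\yy=\Big\{g_0+\dots+g_n\colon n\Ge0,\ g_j\in\hh,\ \sum_{j=0}^nA^jD_*g_j=0\Big\}.
\]
If $\varphi=A+D_*g$, then the sums in \eqref{kappa} fill the coset $g+\yy$. Therefore
\begin{equation}\label{kw}
\kappa(\varphi)=\|w\|,\quad\text{where $w$ is the orthogonal projection of $g$ onto $\yy^\perp$.}
\end{equation}

\begin{lem}\label{hk}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $w\in\yy^\perp$, then there are $h_k\in\hh$ such that $D_*A^{*j}h_k\to w$ as $k\to\infty$, for every $j\Ge0$.
\item[(ii)] If $A$ is of type I or quasi-sectorial, then $\yy^\perp=\{0\}$.
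\end{enumerate}
\end{lem}
\begin{proof}
(i) The vector $(w,\dots,w)\in\hh^{k+1}$ is orthogonal to the kernel of the row operator $(D_*,AD_*,\dots,A^kD_*)$. So it lies in the closure of the range of the adjoint operator. Choose $h_k$ with $\|D_*A^{*j}h_k-w\|<1/k$ for $0\Le j\Le k$.

(ii) Let $w$ and $h_k$ be as in (i). For every $n\Ge1$,
\begin{equation}\label{nw}
\|h_k\|^2-\|A^{*n}h_k\|^2=\sum_{j<n}\|D_*A^{*j}h_k\|^2\to n\|w\|^2 .
\end{equation}
Suppose $r(A_0)<1$. We may assume that the $h_k$ lie in the space of $A_0$, since $D_*$ vanishes on its complement. Using \eqref{nw} with an $n$ such that $\|A_0^n\|<1$, we see that $\{h_k\}$ is bounded. Then $n\|w\|^2\Le\sup_k\|h_k\|^2$ for all $n$, and so $w=0$.

Suppose $A$ is quasi-sectorial. We apply Lemma \ref{qs} to $A^*$. By \eqref{nw} and part (ii) of that lemma, $\sup_k\|h_k\|_R<\infty$. By part (i),
\[
\|B^*h_k\|^2\Le\sum_{j<n}\|D_*A^{*j}h_k-D_*A^{*(j+1)}h_k\|^2+\varepsilon_n^2\|h_k\|_R^2 .
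\]
Letting $k\to\infty$ and then $n\to\infty$, we get $B^*h_k\to0$. By part (iii), $R^{1/2}h_k\to0$ weakly. It follows from \eqref{en} that $D_*=ZR^{1/2}$ for some bounded $Z$. Hence $w=0$.
\end{proof}

Nonzero translations do not induce bounded operators on $\exp(\hh)$, so conjugating the symbol by a translation need not preserve the spectrum. The next lemma identifies changes of $b$ which do preserve it.

\begin{lem}\label{shift}
If $g-g'\in\overline\yy$, then $\sigma(T_{A+D_*g})=\sigma(T_{A+D_*g'})$.
\end{lem}
\begin{proof}
Put $\varphi=A+D_*g$ and $\psi=A+D_*g'$. We may assume that $D_*\ne0$. Since $T_\varphi^*e(h)=\E^{\is{D_*h}g}e(A^*h)$, we have
\begin{equation}\label{orbit}
\frac{\|T_\varphi^{*n}e(h)\|^2}{\|e(h)\|^2}=\exp\sum_{j<n}\Big(2\re\is{D_*A^{*j}h}g-\|D_*A^{*j}h\|^2\Big).
\end{equation}
Taking $n=1$ and large multiples of a vector $h$ with $D_*h\ne0$, we see that $0\in\sigma(T_\varphi)$. The same holds for $\psi$. It remains to compare the nonzero points of the spectra.

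First let $g-g'=g_0+\dots+g_n$, where $n\Ge1$ and $\sum_jA^jD_*g_j=0$. Since $I-A^nA^{*n}=\sum_{j<n}A^jD_*^2A^{*j}$, Douglas's range theorem \cite{Dou} gives
\[
\mathcal L:=\ob{(I-A^nA^{*n})^{1/2}}=\sum_{j<n}A^j\ob{D_*}.
\]
The vector $c=\sum_{j=1}^n(I+A+\dots+A^{j-1})D_*g_j$ belongs to $\mathcal L$, and
\[
(I-A)c=\sum_{j=0}^n(I-A^j)D_*g_j=D_*(g-g').
\]
This means that $\psi=\tau^{-1}\circ\varphi\circ\tau$, where $\tau(x)=x+c$. The affine maps $\alpha=\tau^{-1}\circ\varphi^n$ and $\beta=\tau\circ\psi^n$ have linear part $A^n$ and send $0$ into $\mathcal L$. By Theorem \ref{bdd}, $T_\alpha$ and $T_\beta$ are bounded. They satisfy
\[
T_\alpha T_\varphi=T_\psi T_\alpha,\quad T_\beta T_\psi=T_\varphi T_\beta,\quad T_\beta T_\alpha=T_\varphi^{2n},\quad T_\alpha T_\beta=T_\psi^{2n}.
\]
If $\lambda\ne0$ and $\lambda\notin\sigma(T_\psi)$, then $Z=T_\beta(\lambda-T_\psi)^{-1}T_\alpha$ satisfies $Z(\lambda-T_\varphi)=(\lambda-T_\varphi)Z=T_\varphi^{2n}$. Since $\lambda-T_\varphi$ also divides $\lambda^{2n}-T_\varphi^{2n}$, it is invertible. By symmetry the spectra are equal.

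For the general case, note that the map $v\mapsto T_{A+D_*v}$ is bounded on bounded sets by Theorem \ref{bdd}, and that its matrix elements between vectors of $\ee$ are holomorphic. By Cauchy's estimates it is norm continuous. Choose $v_k\in g+\yy$ with $v_k\to g'$. If $\lambda\in\sigma(T_\varphi)$, then no $\lambda-T_{A+D_*v_k}$ is invertible, and neither is the limit $\lambda-T_\psi$. The reverse inclusion follows by symmetry.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{main2}
Let $C_\varphi$ be a bounded composition operator on $\exp(\hh)$, with $\varphi=A+b$, and let $\kappa(\varphi)$ be given by \eqref{kappa}. Then
\[
r(C_\varphi)=\E^{\kappa(\varphi)^2/2}.
\]
Moreover,
\begin{enumerate}
\item[(i)] if $A$ is of type I, then $\kappa(\varphi)=0$ and $\sigma(C_\varphi)=\varPi(A)$,
\item[(ii)] if $A$ is of type II and $m$ is the order of $\gfrak(A)$, then $\kappa(\varphi)=0$ and
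\[
\sigma(C_\varphi)=\{0\}\cup\varPi(A)\,\E^{-\Si(A^m)},
\]
\item[(iii)] if $A$ is of type III, then $\sigma(C_\varphi)=\{\lambda\in\cbb\colon|\lambda|\Le\E^{\kappa(\varphi)^2/2}\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $b=D_*g$ and $\kappa=\kappa(\varphi)$, and let $w$ be as in \eqref{kw}. By Lemma \ref{shift},
\begin{equation}\label{red}
\sigma(C_\varphi)=\sigma(T_\varphi)=\sigma(T_{A+D_*w}).
\end{equation}
Theorem \ref{bdd} now gives $r(C_\varphi)\Le\E^{\kappa^2/2}$.

Take $h_k$ as in Lemma \ref{hk}(i). Fix $t\Ge1$, and put
\[
f_k=e(th_k)/\|e(th_k)\|,\qquad\rho=\exp\big((t-t^2/2)\kappa^2\big).
\]
Since $\is wg=\kappa^2$, it follows from \eqref{orbit} that $\|T_\varphi^{*n}f_k\|\to\rho^n$ for every $n$. This is incompatible with the inequality in Lemma \ref{elem}(ii) for $T_\varphi^*$. Hence $\sigma(T_\varphi)$ meets $\rho\tbb$. The choice $t=1$ proves the formula for $r(C_\varphi)$.

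If $A$ is of type I, then $\kappa=0$ by Lemma \ref{hk}(ii). If $A$ is of type II, the same lemma applied to $A^m$ gives $\kappa(\varphi^m)=0$. Then $r(C_\varphi)^m=r(C_{\varphi^m})=1$, and again $\kappa=0$.

Whenever $\kappa=0$, the equality \eqref{red} says that $\sigma(C_\varphi)=\sigma(\Ga(A))$, and Theorem \ref{main1} gives the asserted description. If $\kappa>0$, then $A$ is of type III. As $t$ runs over $[1,\infty)$, the number $\rho$ runs over $(0,\E^{\kappa^2/2}]$. So $\sigma(T_\varphi)$ meets all circles with these radii, and by Corollary \ref{circ} it contains them. Being closed, it is the whole disc.
\end{proof}

Comparing Theorems \ref{bdd} and \ref{main2}, we obtain the following. If $\dim\hh<\infty$, then its part (ii) reduces to the condition $b=0$ of \cite[Theorem 12.7]{SS}.

\begin{cor}
Let $\varphi=A+D_*g$, where $\|A\|\Le1$ and $g\in\overline{\ob{D_*}}$.
\begin{enumerate}
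\item[(i)] Either $\sigma(C_\varphi)=\sigma(C_A)$, or $\sigma(C_\varphi)$ is a disc of radius greater than $1$.
\item[(ii)] $r(C_\varphi)=\|C_\varphi\|$ if and only if $g\perp\yy$.
\end{enumerate}
\end{cor}

The symbols in \cite[Example 14.7]{SS}, for which $r(C_\varphi)>1$, have unbounded orbits. The same phenomenon occurs for symbols all of whose orbits converge.

\begin{exa}
Let $V$ be the Volterra integration operator on $L^2(0,1)$ and $A=(V-I)(V+I)^{-1}$. The operator
\[
I-AA^*=2(V+I)^{-1}(V+V^*)(V^*+I)^{-1}
\]
is positive and has rank one. Moreover, $\sigma(A)=\{-1\}$ and $A$ has no eigenvalues. Fix a nonzero $b\in\ob{D_*}$ and put $\varphi=A+b$. The vectors $A^jb$, $j\Ge0$, are linearly independent, so $\yy$ is the kernel of $D_*$. By Theorem \ref{main2}, $\sigma(C_\varphi)$ is the closed disc of radius $\|C_\varphi\|$, and this radius takes every value in $(1,\infty)$ as $b$ varies.

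On the other hand, $A$ is completely nonunitary and $\sigma(A)\cap\tbb$ has measure zero, so $A^n\to0$ strongly (see \cite[Proposition II.6.7]{NF}). Hence every orbit of $\varphi$ converges to the fixed point $(I-A)^{-1}b$.
\end{exa}

\section{\label{s9}Ornstein-Uhlenbeck operators in $L^p$}
Let $\{A_t\}_{t\Ge0}$ be a $C_0$-semigroup of real contractions with generator $-G$. For $1<p<\infty$, the operators $P_t=\Ga_p(A_t)$ form a $C_0$-semigroup on $L^p$. We denote its generator by $-L_p$. Ornstein-Uhlenbeck semigroups on the $L^p$-spaces of their centered Gaussian invariant measures are of this form (see \cite{CG,vN}). Theorem \ref{main1} gives $\sigma(P_t)$ with no further assumptions. To pass to the generator we need a spectral mapping theorem, and for this we assume eventual norm continuity. This covers all analytic and all eventually compact Ornstein-Uhlenbeck semigroups.

Let $\varLambda$ be the closure of the set of all finite sums of points of $\sigma(G)\cup\{0\}$.

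\begin{thm}\label{OU}
Suppose $\{\Ga(A_t)\}_{t\Ge0}$ is eventually norm continuous on $L^2$, and let $1<p<\infty$. Then, for every sufficiently small $\tau>0$, the contraction $A_\tau$ is quasi-sectorial and
\[
\sigma(L_p)=\varLambda+\Si_p(A_\tau).
\]
The cone $\Si_p(A_\tau)$ is $\{0\}$ if $A_\tau$ is of type I. Otherwise it is the sector $\sbb_{\theta_p}$ of Lemma \ref{angle}.
\end{thm}
\begin{proof}
By interpolation, $\{P_t\}$ is eventually norm continuous on $L^p$. So is $\{A_t\}$, being an orthogonal summand of $\{\Ga(A_t)\}$. By \cite[Theorems II.4.18 and IV.3.10]{EN},
\[
\sigma(P_t)\setminus\{0\}=\E^{-t\sigma(L_p)},\qquad\sigma(A_t)\setminus\{0\}=\E^{-t\sigma(G)},\quad t>0,
\]
and the sets $\{z\in\sigma(L_p)\colon\re z\Le c\}$ are compact.

We use the following observation. If $E\subseteq\cbb$ meets each vertical line in a bounded set and $\E^{-tz}\in\E^{-tE}$ for arbitrarily small $t>0$, then $z\in E$. Indeed, $z+2\pi\I k/t\in E$ forces $k=0$ when $t$ is small.

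By this observation and Lemma \ref{prod}, $\varLambda\subseteq\sigma(L_p)$. So the sets $\{z\in\varLambda\colon\re z\Le c\}$ are compact. It follows that $\varPi(A_t)\setminus\{0\}=\E^{-t\varLambda}$. It also follows that the semigroup $\varLambda$ meets $\I\rbb$ only at $0$, whence $\sigma(A_t)\cap\tbb\subseteq\{1\}$.

If $\tau$ is small enough, then $-1\notin\sigma(P_t)$ for all $t\in(0,\tau]$, while $1$ is an eigenvalue of $P_t$. By Lemma \ref{weyl}(ii), all these $A_t$ are quasi-sectorial. By Theorem \ref{main1} and Lemma \ref{cone}(iv) and (v),
\[
\E^{-t\sigma(L_p)}=\E^{-t(\varLambda+\Si_p(A_\tau))},\quad t=\tau/n,\ n\Ge1 .
\]
Both $\sigma(L_p)$ and $\varLambda+\Si_p(A_\tau)$ meet vertical lines in bounded sets. By the observation, they are equal. The last assertions follow from Lemmata \ref{cone}(iv) and \ref{angle}.
\end{proof}

In finite dimensions the cone is trivial, and we recover the formula $\sigma(L_p)=\varLambda$ of \cite{MPP}, which does not involve $p$. In infinite dimensions the spectrum depends on $p$ already in the most familiar symmetric case.

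\begin{exa}
Let $G$ be a real nonnegative selfadjoint operator such that $0$ is an accumulation point of $\sigma(G)$. For instance, one can take $G=-\Delta$ on $L^2(\rbb^d)$, which corresponds to the stochastic heat equation. The semigroup $\{\Ga(A_t)\}$ is selfadjoint, hence analytic. Each $A_\tau$ with $\tau>0$ is of type II with $\theta_2=0$, and $\varLambda\subseteq[0,\infty)$. Therefore
\[
\sigma(L_p)=\sbb_{\arcsin|1-2/p|},\quad1<p<\infty .
\]
\end{exa}

\appendix
\section{\label{app}Contractivity of $\Ga_p(C)$}
We prove Theorem \ref{hyp} by Gaussian interpolation. The argument is a variant of Janson's \cite{Jan2}.

\begin{proof}[Proof of Theorem \ref{hyp}]
We have $C\in\cp$ if and only if $C^*\in\mathcal C_{p'}$. By duality we may therefore assume that $p\Ge2$. Let $f=\sum_jc_je(x_j)\in\ee$. We work over $\hh\oplus\hh$ and put
\[
Y_tx=\sqrt t\,x\oplus\sqrt{1-t}\,Cx,\qquad f_t=\sum_jc_je(Y_tx_j),\qquad\varPsi(t)=\ebb|f_t|^p
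\]
for $t\in[0,1]$. The function $\varPsi$ is continuous, $\varPsi(1)=\|f\|_{L^p}^p$ and $\varPsi(0)=\|\sum_jc_je(Cx_j)\|_{L^p}^p$. It suffices to show that $\varPsi'\Ge0$ on $(0,1)$.

Only finitely many Gaussian coordinates are involved, and all functions below grow at most exponentially in them. The gradient with respect to these coordinates satisfies $\nabla e(y)=e(y)y$. For a smooth path $y_t$ and a $C^1$-function $h$, Gaussian integration by parts gives
\[
\ebb\Big(\bar h\,\frac d{dt}e(y_t)\Big)=\ebb\Big(\bar h\,\big(W(y_t')-\is{y_t'}{\bar y_t}\big)e(y_t)\Big)=\ebb\big(e(y_t)\is{y_t'}{\nabla h}\big).
\]
Fix $t\in(0,1)$ and take $h=|f_t|^{p-2}f_t$. Write $f_t=\eta|f_t|$ with $|\eta|=1$, and put $X=\bar\eta\sum_jc_je(Y_tx_j)x_j$. Then $\nabla f_t=\eta Y_tX$ and $\nabla h=|f_t|^{p-2}\eta\,(Y_tX)^\sharp$. Consequently,
\[
\varPsi'(t)=p\,\ebb\big(|f_t|^{p-2}\re\is{Y_t'X}{(Y_tX)^\sharp}\big)=\frac p2\,\ebb\big(|f_t|^{p-2}(|X|_p^2-|CX|_p^2)\big)\Ge0 .\qedhere
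\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BWY} F. Bayart, M. Wang, X. Yao, \emph{Semigroup of composition operators on the Fock space of several complex variables}, arXiv:2610.26349.
\bibitem{Boas} R. P. Boas, \emph{Entire functions}, Academic Press, New York, 1954.
\bibitem{BP} A. Brown, C. Pearcy, \emph{Spectra of tensor products of operators}, Proc. Amer. Math. Soc. \textbf{17} (1966), 162--166.
\bibitem{CZ} V. Cachia, V. A. Zagrebnov, \emph{Operator-norm approximation of semigroups by quasi-sectorial contractions}, J. Funct. Anal. \textbf{180} (2001), 176--194.
\bibitem{CMS} B. J. Carswell, B. D. MacCluer, A. Schuster, \emph{Composition operators on the Fock space}, Acta Sci. Math. (Szeged) \textbf{69} (2003), 871--887.
\bibitem{CFMP} R. Chill, E. Fa\v{s}angov\'a, G. Metafune, D. Pallara, \emph{The sector of analyticity of the Ornstein-Uhlenbeck semigroup on $L^p$ spaces with respect to invariant measure}, J. London Math. Soc. \textbf{71} (2005), 703--722.
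\bibitem{CG} A. Chojnowska-Michalik, B. Goldys, \emph{Nonsymmetric Ornstein-Uhlenbeck semigroup as second quantized operator}, J. Math. Kyoto Univ. \textbf{36} (1996), 481--498.
\bibitem{Cow} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory \textbf{9} (1983), 77--106.
\bibitem{C-M} C. C. Cowen, B. D. MacCluer, \emph{Composition operators on spaces of analytic functions}, CRC Press, Boca Raton, 1995.
\bibitem{Dav} E. B. Davies, \emph{Semi-classical states for non-self-adjoint Schr\"odinger operators}, Comm. Math. Phys. \textbf{200} (1999), 35--41.
\bibitem{Dou} R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, New York, 2000.
\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, Cambridge, 1997.
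\bibitem{Jan2} S. Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. \textbf{151} (1997), 270--280.
\bibitem{JPZ} L. Jiang, G. T. Prajitura, R. Zhao, \emph{Some characterizations for composition operators on the Fock space}, J. Math. Anal. Appl. \textbf{455} (2017), 1204--1220.
\bibitem{KT} Y. Katznelson, L. Tzafriri, \emph{On power bounded operators}, J. Funct. Anal. \textbf{68} (1986), 313--328.
\bibitem{Le} T. Le, \emph{Composition operators between Segal-Bargmann spaces}, J. Operator Theory \textbf{78} (2017), 135--158.
\bibitem{Lieb} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.
\bibitem{MPP} G. Metafune, D. Pallara, E. Priola, \emph{Spectrum of Ornstein-Uhlenbeck operators in $L^p$ spaces with respect to invariant measures}, J. Funct. Anal. \textbf{196} (2002), 40--60.
\bibitem{vN} J. van Neerven, \emph{Second quantization and the $L^p$-spectrum of nonsymmetric Ornstein-Uhlenbeck operators}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{8} (2005), 473--495.
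\bibitem{PS} K. Pravda-Starov, \emph{Pseudospectral phenomena preventing the analyticity sector of a Ornstein-Uhlenbeck semigroup to be ruled by the spectral angle of its generator}, arXiv:2610.33683.
\bibitem{SS} J. Stochel, J. B. Stochel, \emph{Composition operators on Hilbert spaces of entire functions with analytic symbols}, J. Math. Anal. Appl. \textbf{454} (2017), 1019--1066; arXiv:1503.03692 (results are numbered as in the arXiv version).
\bibitem{NF} B. Sz.-Nagy, C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.
\bibitem{Wei} F. B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss-Weierstrass semigroup}, J. Funct. Anal. \textbf{32} (1979), 102--121.
\end{thebibliography}
\end{document}
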